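\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\done}[1]{\hfill$\Box$~(#1)\par\bigskip}

\title{A Short Proof of the Price of Anarchy Bound\\ for Competitive Contagion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two firms seed a social network, and their products then spread by a random local rule. Goyal and Kearns proved that when this rule is competitive and additive, the Price of Anarchy is at most 4 on every network. We derive their theorem from a single inequality, proved by one short induction. The argument needs no one-firm process, no case analysis and no submodularity. It treats mixed equilibria directly, and it improves the constant to 3.

We also show that 3 is best possible under these hypotheses. In particular, the bound of 2 that He and Kempe obtained for concave dynamics does not extend to the whole class covered by the theorem.
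\end{abstract}

\section{Introduction}

A firm that gives its product to a few well-placed consumers may reach many others through their social ties. When two firms do this at once, each cares only for its own sales, and together they may reach fewer people than their budgets would allow. The \emph{Price of Anarchy} (PoA) measures the loss: it is the largest attainable expected number of adopters, divided by the expected number in the worst Nash equilibrium.

Goyal and Kearns~\cite{GK} introduced a general model of this competition between firms Red and Blue; see also the journal version with Heidari~\cite{GHK}. Their main theorem \cite[Theorem~1]{GK} bounds the PoA by 4 under two local conditions. The first is that a consumer's chance of adopting some product is a nondecreasing function of the total fraction of adopting neighbors. The second is that a firm's chance of winning a consumer is highest when its rival is absent from the neighborhood.

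Our \textit{first} result, Theorem~\ref{thm:upper}, is a short proof of this theorem, with 3 in place of 4. It rests on the following fact.
\begin{quote}
\emph{What a firm earns from its seeds against one rival allocation is at most what both firms earn together when those seeds face any other rival allocation.}
\end{quote}
Two applications of this fact show that a firm's payoff at the social optimum is at most its own equilibrium payoff plus the joint equilibrium payoff. Adding over the two firms gives the theorem.

Our \textit{second} result, Theorem~\ref{thm:lower}, shows that this argument loses nothing: there are dynamics satisfying both conditions for which the PoA is arbitrarily close to 3.

\medskip
\noindent\textbf{Related Literature.}
The PoA goes back to Koutsoupias and Papadimitriou~\cite{KP}. For seeding by a single firm see Kempe, Kleinberg and Tardos~\cite{KKT}, and for an early competitive model see Bharathi, Kempe and Salek~\cite{BKS}.

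We know of two earlier approaches to the theorem. The proof in~\cite{GK} introduces a process in which one firm acts alone, and compares it with the game in two coupling lemmas. It deduces a subadditivity corollary and then twice selects the larger of two terms, losing a factor of 2 each time. It is written for pure equilibria. Our debt to it is direct: the coupling by a shared uniform variable is theirs, and our Lemma~\ref{lem:compare} is the inequality one gets by chaining their Lemmas~1 and~2. What we add is that the chained inequality is as easy to prove as either link, that it can replace all the rest of the argument, and that it yields the exact constant.

He and Kempe~\cite{HK} gave the simplest later proof known to us, with the bound 2 and any number of firms, for concave dynamics.\footnote{Our summary of~\cite{HK} is from recollection of that paper. No proof below depends on it.} They pass to a threshold model on a time-expanded graph, obtain submodularity of the joint payoff from the theorem of Mossel and Roch~\cite{MR}, and verify the conditions of Vetta's theorem on valid utility games~\cite{V}. We use neither the reduction nor these theorems, and we do not assume concavity. By Theorem~\ref{thm:lower}, no argument that ends in the bound 2 can cover all the dynamics allowed in~\cite{GK}. The Appendix recovers the bound 2 for two firms in the concave case, again without outside results. The practice of summing one deviation inequality per player is standard; see Vetta~\cite{V} and Roughgarden~\cite{R}.

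\section{Model}

We work in the generalized adoption function model of~\cite{GK}, which is the setting of their theorem.

\subsection{Graph, Allocations, and Seeds}

Let $G$ be a finite graph, possibly directed. The \emph{neighbors} of a vertex are the vertices with an edge into it. Each vertex is Red, Blue or uninfected, and an infected vertex keeps its color forever.

The firms have budgets $K_R,K_B\ge1$. Red chooses an \emph{allocation} $a$ of $K_R$ seeds to vertices, with repetition allowed, and Blue simultaneously chooses an allocation $b$ of $K_B$ seeds. A vertex holding $i$ Red and $j$ Blue seeds, where $i+j>0$, starts Red with probability $i/(i+j)$ and Blue otherwise. All other vertices start uninfected.

\subsection{Adoption Functions and Update Schedules}\label{sec:schedule}

Time proceeds in rounds. In each round an \emph{update schedule} calls a set of vertices, possibly empty, which may depend on the history and on the schedule's own random bits. Calls to infected vertices are ignored, and the other called vertices are updated independently. If fractions $x$ and $y$ of such a vertex's neighbors are Red and Blue at the start of the round, it turns Red with probability $h(x,y)$, turns Blue with probability $h(y,x)$, and otherwise stays uninfected. Here $h$ is the \emph{adoption function}. A color spreads only by contact, so $h(0,y)=0$. A vertex without neighbors has $x=y=0$.

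The reader may think of the calls as fixed in advance. To match the generality of~\cite{GK}, we assume only the following property.
\begin{enumerate}
\item[(S)] Fix the schedule's random bits and a color. Take two histories of equal length such that, at each time, every vertex of that color in the first is infected in the second. Suppose $v$ is uninfected in both and has a neighbor of that color in the first. If $v$ is called next in the first history, then it is called next in the second.
\end{enumerate}
This is the technical property on which the proofs of Lemmas~1 and~2 of~\cite{GK} rely.\footnote{Take the color to be Red. Their Lemma~1 (Case~3 of its proof) uses (S) when the second history has no Blue vertices, and their Lemma~2 uses it when the first has none. These two cases imply (S) in general: pass through the history obtained from the first by erasing Blue.}
It holds whenever the calls, deterministic or random, do not depend on the history. This covers parallel updating, any prescribed order, a bounded number of turns per vertex, and deadlines. It also covers updating a uniformly random uninfected vertex, since one may equally call a uniformly random vertex.\footnote{A deadline for this schedule must count the ignored calls too. Otherwise Blue infections raise the chance that a given vertex is called, which violates (S) and the property used in~\cite{GK} alike.}
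Section~\ref{sec:example} shows that the property cannot be dropped.

\subsection{Payoffs, Equilibrium, and Price of Anarchy}

Let $\Pi_R(a,b)$ and $\Pi_B(a,b)$ be the expected numbers of vertices that are eventually Red and Blue, and let
\[
W(a,b)=\Pi_R(a,b)+\Pi_B(a,b)
\]
be the joint payoff. These quantities extend to mixed strategies by averaging. A pair of mixed strategies $\sigma=(\sigma_R,\sigma_B)$ is a Nash equilibrium if neither firm gains by changing its own strategy. The PoA is the maximum of $W(a^*,b^*)/W(\sigma)$ over all allocations $a^*,b^*$ and all Nash equilibria $\sigma$.

\section{An Equilibrium Example}\label{sec:example}

This example explains why we state (S) explicitly; it is not used later. Among the schedules mentioned in~\cite{GK} is \emph{immunity}, under which a vertex is updated only once. If each vertex has its turn at a preassigned time, then (S) holds. If instead the turn comes as soon as the vertex has an infected neighbor, then (S) fails, and no constant bounds the PoA even for the linear rule $h(x,y)=x$.

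To see this, let a hub point to $m\ge2$ relays, let every relay point to the same $m^2$ leaves, and give each firm one seed. If the firms seed distinct relays, each earns $m+1$. A firm that moves to the hub earns only $m$, because its rival's relay makes every leaf use up its turn in the first round. Moving to a free relay earns $m+1$, to the rival's relay $(m+1)/2$, and to a leaf 1. So this is an equilibrium, with joint payoff $2m+2$. But placing both seeds on the hub infects all $1+m+m^2$ vertices, so the PoA exceeds $m/2$.

\section{Results: Price of Anarchy}

We first prove the upper bound, and then show that its constant is exact.

\subsection{PoA: Upper Bound}

The two hypotheses are those of~\cite{GK}. The function $h$ is \emph{competitive} if $h(x,y)\le h(x,0)$ for all $x,y$. The total infection probability $H(x,y)=h(x,y)+h(y,x)$ is \emph{additive} if $H(x,y)=f(x+y)$ for a nondecreasing function $f$, called the switching function. For example, both hold for the linear selection rule $h(x,y)=f(x+y)\,x/(x+y)$ when $f$ is concave and nondecreasing with $f(0)=0$.

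\begin{theorem}\label{thm:upper}
Suppose that $h$ is competitive and $H$ is additive. Then for every graph, all budgets and every schedule satisfying \textup{(S)}, the Price of Anarchy is at most $3$.
\end{theorem}

\pf We compare two plays of the game in which one firm keeps its allocation, and then apply the comparison to a deviation from equilibrium.

\begin{lemma}\label{lem:compare}
For all Red allocations $a,a'$ and Blue allocations $b,b'$,
\[
\Pi_R(a,b)\le W(a,b')\qquad\text{and}\qquad \Pi_B(a,b)\le W(a',b).
\]
\end{lemma}

\pf By symmetry it suffices to prove the first inequality. Run the dynamics from $(a,b)$ and from $(a,b')$, using the same random bits for the schedule and the same independent uniform numbers $z_{v,t}\in[0,1)$. In either run, a vertex $v$ updated in round $t$ with neighbor fractions $(x,y)$ turns Red if $z_{v,t}<h(x,y)$, and Blue if $h(x,y)\le z_{v,t}<f(x+y)$. Each run then has the correct distribution.

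We claim that \emph{at all times, every vertex that is Red in the first run is infected in the second}. This is true at the start, since a Red vertex holds a seed of $a$. Suppose it is true before round $t$, and let $v$ be a vertex, so far uninfected in both runs, that turns Red in round $t$ of the first. Then $v$ has a Red neighbor in the first run, so by (S) it is also called in the second. Let $(x,y)$ and $(x',y')$ be its neighbor fractions in the two runs. The induction hypothesis gives $x\le x'+y'$, and hence
\[
z_{v,t}<h(x,y)\le h(x,0)\le f(x)\le f(x'+y').
\]
So $v$ becomes infected in the second run, which proves the claim. Counting vertices and taking expectations gives the lemma.
\done{Lemma~\ref{lem:compare}}

By averaging, the lemma also holds for mixed strategies. Let $\sigma=(\sigma_R,\sigma_B)$ be a Nash equilibrium and let $a^*,b^*$ be any allocations. Then
\[
\Pi_R(a^*,b^*)\;\le\; W(a^*,\sigma_B)\;=\;\Pi_R(a^*,\sigma_B)+\Pi_B(a^*,\sigma_B)\;\le\;\Pi_R(\sigma)+W(\sigma).
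\]
The first inequality is the lemma for Red. The second uses the equilibrium condition on the Red term and the lemma on the Blue term. In the same way, $\Pi_B(a^*,b^*)\le\Pi_B(\sigma)+W(\sigma)$. Adding the two bounds gives $W(a^*,b^*)\le3W(\sigma)$.
\done{Theorem~\ref{thm:upper}}

The proof is unchanged if each vertex has its own competitive, additive adoption function.

\subsection{PoA: Lower Bound}

The hypotheses of Theorem~\ref{thm:upper} do not force $f$ to be concave. A switching function with two steps, together with a rule that favors the local minority, makes the bound tight.

\begin{theorem}\label{thm:lower}
There is a competitive $h$ with additive $H$ such that, for every integer $m\ge1$, some graph with unit budgets and a fixed two-round schedule has Price of Anarchy at least $3-2/(m+1)$.
\end{theorem}

\pf Let $f(0)=0$, let $f=1/2$ on $(0,2/3)$, and let $f=1$ on $[2/3,1]$. Put $h(x,0)=f(x)$ and $h(0,y)=0$. For $x,y>0$ put
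\[
h(x,y)=\begin{cases}
1/2 & \text{if } x+y\ge 2/3 \text{ or } x<y,\\
1/4 & \text{if } x+y<2/3 \text{ and } x=y,\\
0   & \text{if } x+y<2/3 \text{ and } x>y.
\end{cases}
\]
Then $h(x,y)+h(y,x)=f(x+y)$ in every case. Also $h$ is competitive, since $h(x,y)\le1/2\le h(x,0)$ when $x,y>0$.

The graph has four source vertices $u_1,u_2,w_1,w_2$. Each $w_i$ is the only neighbor of $m$ \emph{followers}, one of which is named $w_i'$. There are also $4m$ \emph{common} vertices, each having the six neighbors $u_1,u_2,w_1,w_2,w_1',w_2'$. The schedule calls the followers in round 1 and the common vertices in round 2, and then stops.

Let Red seed $u_1$ and Blue seed $u_2$. Every common vertex sees the fractions $(1/6,1/6)$, so each firm earns $m+1$. Red's alternatives are as follows.
\begin{itemize}
\item At $w_i$ it wins $w_i$ and its followers. The common vertices see $(1/3,1/6)$ and never turn Red, so the payoff is $m+1$.
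\item At $w_i'$ the common vertices again see $(1/6,1/6)$, so the payoff is $m+1$.
\item At $u_2$ it wins the seeded vertex with probability $1/2$, so the payoff is $(1+2m)/2$.
\item Every other vertex has no outgoing edge and pays 1.
\end{itemize}
Blue's position is symmetric, so we have an equilibrium with joint payoff $2m+2$.

If the firms instead seed $w_1$ and $w_2$, all followers are infected. Every common vertex then sees $(1/3,1/3)$ and is infected as well. The joint payoff is $6m+2$, and $(6m+2)/(2m+2)=3-2/(m+1)$.
\done{Theorem~\ref{thm:lower}}

Together, Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the supremum of the PoA over competitive, additive dynamics is exactly 3.

\section{Concluding Remarks}

The network enters the proof of Theorem~\ref{thm:upper} only through Lemma~\ref{lem:compare}, so any two-player game satisfying that lemma has PoA at most 3. If the equilibrium condition is left out, the same calculation gives
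\[
W(a^*,b^*)\le \Pi_R(a^*,b)+\Pi_B(a,b^*)+2W(a,b)
\]
for all allocations. This is $(1,2)$-smoothness in the sense of~\cite{R}, and averaging over $(a,b)$ extends the bound to coarse correlated equilibria.

In Theorem~\ref{thm:lower}, the way new infections are divided between the firms depends on more than the ratio $x/(x+y)$. We have not determined the best constant for the narrower switching-selection model of~\cite{GK}, in which it depends on that ratio alone.

\begin{thebibliography}{9}
\bibitem{BKS} S.~Bharathi, D.~Kempe and M.~Salek. Competitive influence maximization in social networks. In \emph{WINE}, 2007.
\bibitem{GHK} S.~Goyal, H.~Heidari and M.~Kearns. Competitive contagion in networks. \emph{Games and Economic Behavior}, 113:58--79, 2019.
\bibitem{GK} S.~Goyal and M.~Kearns. Competitive contagion in networks. In \emph{STOC}, pages 759--774, 2012. arXiv:1110.6372.
\bibitem{HK} X.~He and D.~Kempe. Price of anarchy for the $N$-player competitive cascade game with submodular activation functions. In \emph{WINE}, pages 232--248, 2013.
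\bibitem{KKT} D.~Kempe, J.~Kleinberg and \'E.~Tardos. Maximizing the spread of influence through a social network. In \emph{KDD}, 2003.
\bibitem{KP} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In \emph{STACS}, 1999.
\bibitem{MR} E.~Mossel and S.~Roch. Submodularity of influence in social networks: from local to global. \emph{SIAM Journal on Computing}, 39(6), 2010.
\bibitem{R} T.~Roughgarden. Intrinsic robustness of the price of anarchy. \emph{Journal of the ACM}, 62(5), 2015.
\bibitem{V} A.~Vetta. Nash equilibria in competitive societies, with applications to facility location, traffic routing and auctions. In \emph{FOCS}, 2002.
\end{thebibliography}

\appendix
\section*{Appendix}

We give a direct proof of the two-firm case of the bound of He and Kempe~\cite{HK}. Nothing above depends on it.

\begin{theorem}\label{thm:concave}
Suppose that $h$ is competitive, that $H$ is additive with concave $f$, and that the calls do not depend on the history. Then the Price of Anarchy is at most $2$.
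\end{theorem}

\pf Set $f(x)=f(1)$ for $x>1$, which keeps $f$ concave and nondecreasing. Competitiveness gives $h(y,x)\le f(y)$. Hence for every $c\ge y$,
\begin{equation}\label{eq:marginal}
h(x,y)\ge f(x+y)-f(y)\ge f(x+c)-f(c).
\end{equation}

Consider four runs with the same calls, numbered $0,1,2,3$ and started from $(a,b)$, $(a^*,b)$, $(a,b^*)$ and $(a^*,b^*)$. Write $R_i$, $B_i$ and $I_i$ for the current Red, Blue and infected sets of run $i$. We couple the runs so that at all times
\begin{equation}\label{eq:cover}
B_1\cup R_2\subseteq I_0\qquad\text{and}\qquad I_3\subseteq I_0\cup R_1\cup B_2.
\end{equation}
At the start, the first inclusion holds because $I_0$ contains every vertex seeded by $a$ or $b$. The second follows from the first and from $I_3\subseteq I_1\cup I_2$.

Now let $v$ be called. If $v\in I_0$ already, no update of $v$ can violate~\eqref{eq:cover}, and we update it independently in each run. Otherwise, let $e,r,s$ be the fractions of its neighbors in $I_0,R_1,B_2$. Draw a fresh uniform $z\in[0,1)$, and use it as follows in each run where $v$ is uninfected.
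\begin{itemize}
\item In runs 0 and 3, use the rule from Lemma~\ref{lem:compare}. Then $v$ joins $I_0$ exactly when $z<f(e)$. By~\eqref{eq:cover}, it joins $I_3$ only if $z<f(e+r+s)$.
\item In run 1 the Blue fraction is at most $e$. So the Blue probability is at most $f(e)$, and by~\eqref{eq:marginal} the Red probability is at least $f(e+r)-f(e)$. The two probabilities sum to at most 1. We can therefore assign the colors disjoint sets of values of $z$, of the correct measures, with the Blue set inside $[0,f(e))$ and the Red set containing $[f(e),f(e+r))$.
\item In run 2, argue in the same way with $c=e+r$. Place the Red set inside $[0,f(e))$ and let the Blue set contain $[f(e+r),f(e+r+s))$.
\end{itemize}
Each run has the correct distribution. If $v$ joins $B_1$ or $R_2$, then $z<f(e)$, so $v$ joins $I_0$. If $v$ joins $I_3$, then $z$ lies in one of the three intervals above. Since $v$ was outside $B_1\cup R_2$ before the round, it now belongs to $I_0$, $R_1$ or $B_2$ respectively. Thus~\eqref{eq:cover} is preserved.

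Taking expected sizes in the second inclusion gives
\[
W(a^*,b^*)\le W(a,b)+\Pi_R(a^*,b)+\Pi_B(a,b^*).
\]
Averaged over $(a,b)$ drawn from a Nash equilibrium $\sigma$, the right side is at most $2W(\sigma)$.
\done{Theorem~\ref{thm:concave}}

\end{document}
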